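\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Convergence rates for the ensemble sampler]{Target-independent convergence rates for the affine-invariant ensemble sampler}
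\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ensemble sampler, stretch move, spectral gap, heavy tails, adaptive Markov chain Monte Carlo}
\subjclass[2020]{Primary 60J22; secondary 60J05, 65C05}

\begin{document}

\begin{abstract}
We bound the spectral gap of the ensemble sampler of Goodman and Weare from below, independently of the target. The bound is inverse polynomial in the dimension $d$ and holds as soon as there are $d+2$ walkers, which is necessary. It covers all log-concave densities, and heavy-tailed densities such as the multivariate Cauchy, on which Gaussian random-walk Metropolis is sub-geometric. No smoothness, moment or conditioning assumption is made. The gap per sweep increases with the number of walkers to that of an ideal sampler tuned by exact draws from the target. For polynomially large ensembles, this identifies the worst relaxation time over log-concave targets as $d^3$ sweeps, up to logarithmic factors.
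\end{abstract}

\maketitle

\section{Introduction}

A main reason for seeking explicit convergence rates of Markov chains is to understand Markov chain Monte Carlo (MCMC) algorithms that tune themselves. Andrieu, Fort and Vihola \cite{afv} obtained bounds of the form
\begin{equation}\label{eq:afv}
\sum_{n\ge0}r(n)|P^nf(x)-\pi(f)|\le c\,V(x)
\end{equation}
which are uniform over families of sub-geometric kernels, with adaptive MCMC \cite{atchade-fort} and the control of asymptotic variances in view. Their constants come from drift and minorisation conditions, and so depend on the target $\pi$ and on the range of tuning parameters allowed. Moreover, when $\pi$ has polynomial tails, no choice of covariance makes Gaussian random-walk Metropolis geometrically ergodic \cite{jarner-hansen,jarner-roberts}. One would like to know whether a self-tuning sampler can have a rate that does not depend on the target at all, over a large class that includes heavy tails.

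We show that one of the most widely used self-tuning samplers has this property. It is the stretch move of Goodman and Weare \cite{goodman-weare}, the default algorithm of the package \texttt{emcee} \cite{emcee}. The sampler runs $N$ walkers in $\R^d$ and moves each along the line joining it to another. We prove that if $\pi^{-1/(d+1)}$ is convex and $N\ge d+2$, then the relaxation time, counted in sweeps of $N$ updates, is at most a polynomial in $d$ alone. We also find its worst-case order over log-concave targets, up to logarithms, when $N$ is large.

Let us compare this with earlier work. Affine invariance shows that the sampler performs equally on all affine images of a target \cite{goodman-weare}, but not that it performs well on any of them. Convergence without a rate is known for the related adaptive direction samplers \cite{gilks,roberts-gilks}, and for an affine-invariant Langevin diffusion with $N\ge d+2$ particles \cite{aldi}. The stretch move in high dimension has been studied numerically \cite{huijser}, and through acceptance rates and jump distances for Gaussian targets \cite{chen}. Polynomial bounds for hit-and-run and the ball walk on log-concave and heavy-tailed targets \cite{lovasz-vempala,cdv} depend on how well the target has been rounded beforehand. We know of no earlier rate of convergence for the stretch move, even for a Gaussian target. The difficulty is that the ensemble supplies its own directions and step sizes. If it lies close to a hyperplane, then all its moves are nearly parallel to that hyperplane, and a spectral gap must account for such ensembles at every scale and location.

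Section \ref{sec:main} states the main result, Theorem \ref{thm:main}. Section \ref{sec:large} treats large ensembles, and Section \ref{sec:app} gives applications to burn-in, asymptotic variance and systematic sweeps. Section \ref{sec:lift} lifts the problem to a convex body, and Section \ref{sec:proof} proves Theorem \ref{thm:main}. Three facts about log-concave measures are quoted in Appendix \ref{sec:lit}. Other borrowed ideas are credited where they are used.

\section{Explicit rate of convergence for the ensemble sampler}\label{sec:main}

We make a single assumption on the target.

\begin{condition}\label{cond}
The probability density $\pi$ on $\R^d$, $d\ge1$, is such that $\pi^{-1/(d+1)}:\R^d\to(0,\infty]$ is convex.
\end{condition}

\begin{definition}[Stretch move]
Fix $a>1$, and let $g(z)\propto z^{-1/2}$ be a probability density on $[1/a,a]$. Given an \emph{anchor} $y\in\R^d$, the kernel $P_y(x,\cdot)$ draws $z\sim g$, proposes $x'=y+z(x-y)$, and accepts with probability $1\wedge z^{d-1}\pi(x')/\pi(x)$. On $(\R^d)^N$, the kernel $P_{ij}$ applies $P_{x_j}$ to the walker $x_i$ and fixes the other walkers. The ensemble sampler is
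\[
P=\frac1{N(N-1)}\sum_{i\ne j}P_{ij}.
\]
\end{definition}

Since $g(1/z)=zg(z)$, each $P_y$ is $\pi$-reversible, and each $P_{ij}$ is reversible for $\Pi=\pi^{\otimes N}$. Write $\cE_y(f)=\ip f{(I-P_y)f}_\pi$ and $\cE_{ij}(f)=\ip f{(I-P_{ij})f}_\Pi$. Put
\[
\cL_N=N(I-P)=\frac1{N-1}\sum_{i\ne j}(I-P_{ij}),\qquad
\lambda_N=\inf_f\frac{\ip f{\cL_Nf}}{\var_\Pi(f)}.
\]
Thus $P$ has spectral gap $\lambda_N/N$, and $\lambda_N$ is the gap per sweep. Throughout, $c$ and $C$ are positive constants which depend only on $a$ and may change from line to line. For the usual choice $a=2$ they are absolute.

\begin{theorem}\label{thm:main}
Under Condition \ref{cond},
\[
\lambda_N\ge c\,d^{-26}\qquad\text{for every }N\ge d+2.
\]
\end{theorem}

The proof is given in Section \ref{sec:proof}.

\begin{remark}
Some comments on the scope of Theorem \ref{thm:main}.
\begin{enumerate}[(i)]
\item Condition \ref{cond} describes one of Borell's classes of convex measures \cite{borell}. It holds for every log-concave density, and for every multivariate Student density with at least one degree of freedom. It is preserved by invertible affine maps and by restriction to convex sets. The target need not have a mean.
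\item The number $d+2$ cannot be lowered. The sampler preserves the affine hull of the walkers if $N\le d$, and the orientation of their simplex if $N=d+1$. In both cases $\lambda_N=0$.
\item The theorem also holds for the snooker algorithm \cite{gilks}, which replaces $P_y$ by the conditional expectation $S_y$ given the line through $y$. Indeed $P_yS_y=S_y$, so $I-P_y\le2(I-S_y)$.
\item We do not claim that the exponent $26$ is sharp. By Proposition \ref{prop:mono} and Theorem \ref{thm:ideal}, it cannot be lowered below $3$.
\end{enumerate}
\end{remark}

\section{Rate of convergence for large ensembles}\label{sec:large}

The \emph{ideal sampler} $\int\pi(\ud y)P_y$ moves a single walker, using a fresh exact draw from $\pi$ as the anchor at each step. Let $\lambda_\infty$ be its spectral gap. We compare $\lambda_N$ with $\lambda_\infty$.

Let $E_i$ integrate out $x_i$ with respect to $\pi$, and put $Q_i=I-E_i$ and $\cN=\sum_iQ_i$. Every $f\in L^2(\Pi)$ is the orthogonal sum of its Hoeffding components $f_A=\prod_{i\in A}Q_i\prod_{i\notin A}E_if$, and $\cN f_A=|A|f_A$. We call $|A|$ the degree. The next result averages over sub-systems, as is customary for Kac-type models \cite{caputo}.

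\begin{proposition}\label{prop:mono}
For any target and $2\le n\le N$, we have $\lambda_n\le\lambda_N\le\lambda_\infty\le2$ and $\cL_N\ge(\lambda_n/n)\cN$.
\end{proposition}

\begin{proof}
For a set $S$ of $n$ walkers, conditioning on the others gives
\[
\frac1{n-1}\sum_{i\ne j\in S}\cE_{ij}(f)\ge\lambda_n\sum_{A\cap S\ne\emptyset}\|f_A\|^2.
\]
Average over $S$. The left side becomes $(n/N)\ip f{\cL_Nf}$, and a non-empty $A$ meets $S$ with probability at least $\max\{n,|A|\}/N$. This gives $\lambda_N\ge\lambda_n$ and the operator inequality. Testing on functions of $x_1$ alone gives $\lambda_N\le\lambda_\infty$.
\end{proof}

\begin{theorem}\label{thm:limit}
Under Condition \ref{cond}, for all $N\ge d+2$,
\[
\big(1-Cd^{18}N^{-1/3}\big)\lambda_\infty\le\lambda_N\le\lambda_\infty .
\]
\end{theorem}

\begin{proof}
We truncate in the degree, as is done with the number of excitations of a mean-field Bose gas \cite{lnss}. Put $\lambda_*=\lambda_{d+2}/(d+2)\in[cd^{-27},1]$. Since $I-P_{ij}\le2Q_i$, we have $\lambda_*\cN\le\cL_N\le2\cN$.

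First let $h$ have degrees in $\{1,\dots,k\}$, with $k<N$. As $E_jh$ does not depend on $x_j$, we have $\cE_{ij}(E_jh)\ge\lambda_\infty\|Q_iE_jh\|^2$. Also $\cE_{ij}(Q_jh)\le2\|Q_iQ_jh\|^2$. Therefore
\begin{align*}
\frac1{N-1}\sum_{i\ne j}\cE_{ij}(E_jh)&\ge\lambda_\infty\frac{\ip h{\cN(N-\cN)h}}{N-1}\ge\lambda_\infty\|h\|^2,\\
\frac1{N-1}\sum_{i\ne j}\cE_{ij}(Q_jh)&\le\frac{2\ip h{\cN(\cN-1)h}}{N-1}\le\frac{2k}{N\lambda_*}\ip h{\cL_Nh}.
\end{align*}
Since $E_jh=h-Q_jh$, the triangle inequality gives
\begin{equation}\label{eq:low}
\lambda_\infty\|h\|^2\le\Big(1+\sqrt{2k/(N\lambda_*)}\Big)^2\ip h{\cL_Nh}.
\end{equation}

Put $\delta=(N\lambda_*^2)^{-1/3}\le Cd^{18}N^{-1/3}$. We may assume $\delta\le1/2$. Then $k_0=\lceil1/(\lambda_*\delta)\rceil$ satisfies $k_0/(N\lambda_*)\le2\delta^2$, and in particular $2k_0\le N$. Let $f$ have mean zero and norm one, let $e=\ip f{\cL_Nf}$, and let $f_k$ be the part of $f$ of degree $k$. We have $\sum_kk\|f_k\|^2\le e/\lambda_*$ and
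\[
|\ip{f_k}{\cL_Nf_{k+1}}|\le k\|f_k\|^2+(k+1)\|f_{k+1}\|^2 .
\]
So the left side is at most $2\delta e$ for some $k\in[k_0,2k_0)$. Because $P_{ij}$ commutes with $E_l$ for all $l\ne j$, the operator $\cL_N$ changes the degree by at most one. Hence $h=f_1+\dots+f_k$ satisfies $\ip h{\cL_Nh}\le(1+4\delta)e$ and $\|h\|^2\ge1-\delta e$. Now \eqref{eq:low} and $\lambda_\infty\le2$ give $\lambda_\infty\le(1+C\delta)e$.
\end{proof}

\begin{theorem}\label{thm:ideal}
The ideal sampler satisfies the following bounds.
\begin{enumerate}[(i)]
\item Under Condition \ref{cond}, $\lambda_\infty\ge c\,d^{-4}\log^{-2}(d+1)$.
\item If $\pi$ is log-concave, $\lambda_\infty\ge c\,d^{-3}\log^{-2}(d+1)$.
\item If $\pi$ is uniform on a convex body, $\lambda_\infty\le Cd^{-3}$.
\end{enumerate}
\end{theorem}

This is proved at the end of Section \ref{sec:lift}. By Theorem \ref{thm:limit}, the same bounds hold for $\lambda_N$ once $N\ge Cd^{54}$. The relaxation time is then $d^3$ sweeps, up to a factor $C\log^2(d+1)$, on \emph{every} convex body, and no log-concave target is worse.

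\section{Applications}\label{sec:app}

Both applications need control of the negative spectrum. The argument adapts a positivity lemma of Baxendale \cite{baxendale}.

\begin{lemma}\label{lem:left}
There is $\omega\in(0,1)$, depending only on $a$, such that $P_y\ge-(1-\omega)I$ for every target and every $y$. Consequently, any average $R$ of the kernels $P_{ij}$ satisfies $\|Rf\|^2\le\|f\|^2-\omega\ip f{(I-R)f}$.
\end{lemma}

\begin{proof}
Let $\Lambda(s)=(1-|s|/\log a)_+$ and $\omega=\int g(z)\Lambda(\log z)\,\ud z$. Split $g$ into $g(z)\Lambda(\log z)$ and the remainder. Both parts keep the symmetry of $g$, so $P_y=\omega P'+(1-\omega)P''$ with $P'$ and $P''$ reversible Markov kernels. On a ray from $y$, let $p(r)$ be $r^{d-1}$ times the value of $\pi$ at distance $r$. The accepted moves of $P'$ on this ray have stationary density proportional to
\[
(rr')^{-1/2}\,\Lambda(\log r'-\log r)\,\min\{p(r),p(r')\}.
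\]
This is a product of positive semi-definite kernels, so $P'\ge0$. The last claim follows from $I-R^2=(I+R)(I-R)\ge\omega(I-R)$.
\end{proof}

\subsection{Burn-in and asymptotic variance}

We obtain a counterpart of \eqref{eq:afv} with a geometric rate. It is an $L^2$ statement, so the initial law must have a density.

\begin{corollary}
Assume Condition \ref{cond} and $N\ge d+2$, and put $\gamma=\omega\lambda_N/N\ge c/(Nd^{26})$. For every initial law $\nu\ll\Pi$ and every $f\in L^2(\Pi)$,
\[
\sum_{n\ge0}(1+\gamma/2)^n|\nu P^nf-\Pi(f)|\le\frac2\gamma\Big\|\frac{\ud\nu}{\ud\Pi}\Big\|_{L^2(\Pi)}\var_\Pi(f)^{1/2}.
\]
For every $\varphi\in L^2(\pi)$, the asymptotic variance of $N^{-1}\sum_i\varphi(x_i)$ under $P$ is at most $2\var_\pi(\varphi)/\lambda_N$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:left}, $P$ has norm at most $1-\gamma$ on centred functions, which gives the first bound. By the spectral theorem, the asymptotic variance is at most $2N/\lambda_N$ times the stationary variance, which is $\var_\pi(\varphi)/N$.
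\end{proof}

A step of $P$ evaluates $\pi$ once. The number of evaluations per effective sample is therefore bounded in terms of $d$ alone.

If the walkers start independently from a density bounded by $R\pi$, the same norm bound shows that the total variation error is below $\delta$ after $C\lambda_N^{-1}(N\log R+\log\delta^{-1})$ sweeps. For example, let $\pi$ be a centred Gaussian with covariance eigenvalues in $[1,k]$, and start uniformly in the unit ball. Then $\log R\le Cd\log(2dk)$, so the condition number enters only through its logarithm.

\subsection{Systematic and parallel sweeps}

Implementations usually compose the updates in a fixed pattern, which gives an inhomogeneous chain. In \cite{goodman-weare}, the kernels $P_i=(N-1)^{-1}\sum_{j\ne i}P_{ij}$ are applied in turn. Let $f=f_0$ be centred, and put $f_i=P_if_{i-1}$ and $e_i=\ip{f_{i-1}}{(I-P_i)f_{i-1}}$. Then $\|f_i-f_{i-1}\|^2\le2e_i$, and so
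\[
\lambda_N\|f\|^2\le\sum_i\ip f{(I-P_i)f}\le\sum_i\big(2e_i+4\|f-f_{i-1}\|^2\big)\le10N^2\sum_ie_i .
\]
Lemma \ref{lem:left} gives $\omega\sum_ie_i\le\|f\|^2-\|f_N\|^2$. Hence a sweep, in any order, has squared norm at most $1-\omega\lambda_N/(10N^2)$ on centred functions.

In the parallel version \cite{emcee}, one half of the walkers is updated with anchors from the other half, and then the roles are exchanged. Suppose the split is redrawn uniformly at each sweep. The updates within a half commute, so their product reduces $\|f\|$ at least as much as any one of them. Apply Lemma \ref{lem:left} to a uniformly chosen one and average over the split. This shows that a sweep has squared norm at most $1-\omega\lambda_N/N$ on centred functions.

\section{Definitions: Lifting and chords}\label{sec:lift}

From now on Condition \ref{cond} holds and $D=d+1$. We use the ratio-of-uniforms representation of $\pi$ \cite{kinderman,leydold}.

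\begin{definition}[Lifting]
Write points of $(0,\infty)\times\R^d$ as $u=(t,tx)$. Call $t=t(u)$ the \emph{height} of $u$ and $x$ its \emph{projection}. Let $K$ be the interior of $\{(t,tx):0<t<\pi(x)^{1/D}\}$, and let $\mu$ be the uniform law on $K$. A function $f(x)$ lifts to $F(t,tx)=f(x)$. We call such functions \emph{homogeneous}.
\end{definition}

The set $K$ is convex, because $(t,\xi)\mapsto t\,\pi(\xi/t)^{-1/D}$ is convex. Its volume is $1/D$, so it is bounded. Its closure contains $0$, so
\begin{equation}\label{eq:sub}
\textstyle\sum_j\alpha_ju_j\in K\quad\text{whenever }u_j\in K,\ \alpha_j\ge0,\ 0<\sum_j\alpha_j\le1.
\end{equation}
Under $\mu$, the projection $x$ has law $\pi$, and $t^D/\pi(x)$ is uniform on $(0,1)$ and independent of $x$.

In the lift, a stretch move adds a multiple of the anchor to the walker. For $v\in K$ and $p\in\{1,2\}$, define
\[
\cD^{(p)}_v(F)=\int\mu(\ud u)\int|F(u+sv)-F(u)|^p\,\frac{t(v)}{t(u)}\,\ud s,
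\]
where $s$ is restricted by $u+sv\in K$ and $t(u+sv)/t(u)\in[1/a,a]$. If a chord of $K$ parallel to $v$ is parametrised by height, the measure on pairs of its points is
\begin{equation}\label{eq:pairs}
\one\{1/a\le t'/t\le a\}\,t^{-1}\,\ud t\,\ud t' .
\end{equation}

\begin{lemma}\label{lem:compare}
If $F$ is the lift of $f$ and $v\in K$ has projection $y$, then
\[
\cD^{(2)}_v(F)\le C\cE_y(f)\qquad\text{and}\qquad\cD^{(1)}_v(F^2)\le C\|F\|_{L^2(\mu)}\,\cD_v^{(2)}(F)^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $z=t(u)/t(u+sv)$. The projection of $u+sv$ is $x'=y+z(x-y)$, and $t(v)t(u)^{-1}\ud s$ becomes $z^{-2}\ud z\le Cg(z)\ud z$. Given $x$ and $z$, the probability that $u+sv\in K$ is at most
\[
1\wedge z^{d+1}\pi(x')/\pi(x)\le a^2\big(1\wedge z^{d-1}\pi(x')/\pi(x)\big).
\]
This proves the first bound. The second follows from the Cauchy--Schwarz inequality, since both marginals of \eqref{eq:pairs} have density at most $C$.
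\end{proof}

The forms $\cD_v^{(p)}$ are unaffected by a linear change of coordinates in $\R^D$, with the linear form $t$ carried along. They are also unaffected by multiplying $t$ by a positive constant. We may therefore assume
\[
\int uu^T\mu(\ud u)=I,\qquad\sup_Kt=1.
\]

\begin{lemma}\label{lem:position}
There is a point $u_0$ with $|u_0|\le1/2$ such that the following hold.
\begin{enumerate}[(i)]
\item $B(u_0,1/4)\subset K\subset B(0,D+2)$, and $\int(u-u_0)(u-u_0)^T\mu(\ud u)\le I$.
\item $t(u_0)\ge1/(4(D+2))$, and $t(u)/t(u_0)\in[1/2,3/2]$ if $|u-u_0|\le1/8$.
\item $\mu(|e\cdot u|\le\delta)\le C\delta$ for unit vectors $e$, and $\mu(t\le\delta)\le CD\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar u$ be the centroid of $K$. The covariance of $\mu$ is $I-\bar u\bar u^T$, so $|\bar u|\le1$. Take $u_0=\bar u/2$. The matrix in (i) equals $I-\frac34\bar u\bar u^T$. Proposition \ref{prop:lit}(i) gives the outer ball. For a unit vector $e$ and $\alpha=e\cdot\bar u$, the same proposition and $0\in\overline K$ give
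\[
\sup_{u\in K}e\cdot(u-u_0)\ge\max\big\{-\alpha/2,\ \alpha/2+\sqrt{1-\alpha^2}\big\}\ge1/4,
\]
which gives the inner ball. By (i), the Euclidean norm of the linear form $t$ lies between $1/(D+2)$ and $4t(u_0)$. This proves (ii), and (iii) follows from Proposition \ref{prop:lit}(ii).
\end{proof}

In the rest of this section, norms and inner products are those of $L^2(\mu)$, with the Frobenius norm on matrices. Let $\cV_v(F)=\|F-F^v\|^2$, where $F^v(u)$ is the mean of $F$ on the chord of $K$ through $u$ parallel to $v$.

\begin{lemma}\label{lem:chord}
For homogeneous $F\in L^2(\mu)$, $v\in K$ and $0<\delta\le1/(2D)$,
\begin{align}
\cV_v(F)&\le\frac{CD}{t(v)}\,\cD^{(2)}_v(F),\tag{i}\\
\int_{\{t<\delta t(v)\}}F^2\,\ud\mu&\le CD\delta\|F\|^2+C\cD^{(2)}_v(F).\tag{ii}
\end{align}
\end{lemma}

\begin{proof}
For an interval $J=(t_-,t_+)\subset(0,\infty)$, let $e_J$ be the integral of $(F(t)-F(t'))^2$ over $J\times J$ against \eqref{eq:pairs}, and let $F_J$ be the mean of $F$ on $J$. We claim that
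\begin{equation}\label{eq:1d}
\int_J(F-F_J)^2\,\ud t\le C\frac{t_+}{|J|}\,e_J.
\end{equation}
If $t_+\le at_-$, all pairs are allowed in \eqref{eq:pairs}, and the claim is immediate. Otherwise cut $J$, from the top, into intervals $J_0,J_1,\dots$ whose endpoints have a common ratio in $[a^{1/4},a^{1/2}]$. Pairs from the same or adjacent intervals are allowed, and $|J_k|$ is comparable to $t$ on $J_k$. Hence
\[
\sum_k\int_{J_k}(F-F_{J_k})^2\,\ud t+\sum_k|J_k|(F_{J_{k+1}}-F_{J_k})^2\le Ce_J.
\]
As $|J_k|$ decreases geometrically, Young's convolution inequality bounds $\sum_k|J_k|(F_{J_k}-F_{J_0})^2$ by $C$ times the second sum. This proves \eqref{eq:1d}.

Let $K'=(1-1/D)K$. By homogeneity and $(1-1/D)^{-D}\le4$, the left sides of (i) and (ii) are at most four times the corresponding integrals over $K'$. If $u\in K'$, the segment from $u$ to $u+v/D$ lies in $K$, by \eqref{eq:sub}.

For (i), each chord of $K'$ parallel to $v$ thus lies in a chord of $K$ whose interval of heights $J$ has $|J|\ge t(v)/D$ and $t_+\le1$. The quantity $\inf_b\int(F-b)^2$ increases with the interval, so (i) follows by integrating \eqref{eq:1d} over chords.

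For (ii), take a chord of $K$ that meets $K'\cap\{t<\delta t(v)\}$, and let $J$ be its set of heights below $t(v)/D$. Then $J\supset(\delta t(v),t(v)/D)$, so $t_+/|J|\le2$. Heights below $\delta t(v)$ form a fraction at most $2D\delta$ of $J$. The integral of $F^2$ over these heights is therefore at most $2\int_J(F-F_J)^2+4D\delta\int_JF^2$. Apply \eqref{eq:1d} and integrate over chords.
\end{proof}

We pass from chords to the whole body by duality. For $\phi\in C_c^\infty(K)$, the derivative $\partial_v\phi$ has mean zero on every chord parallel to $v$, so
\begin{equation}\label{eq:dual}
\ip F{\partial_v\phi}\le\cV_v(F)^{1/2}\|\partial_v\phi\|.
\end{equation}
This will be combined with the following quantitative form of Ne\v cas's inequality. The idea of bounding the gap of a line sampler through such an inequality comes from work of Kook and Vempala on hit-and-run \cite{kook-vempala}. We claim no novelty for the lemma, and prove the version we need.

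\begin{lemma}\label{lem:necas}
For $F\in L^2(\mu)$, let $\|F\|_*=\sup\ip F{\dv w}/\|\nabla w\|$, the supremum being over non-zero $w\in C_c^\infty(K;\R^d)$. Then $\var_\mu(F)\le CD^2\log D\,\|F\|_*^2$.
\end{lemma}

\begin{proof}
Integration by parts gives $\|\dv w\|\le\|\nabla w\|$ and $\|\nabla^2\phi\|=\|\Delta\phi\|$ for compactly supported $w$ and $\phi$. Decompose $F=F_0+h$ orthogonally, with $F_0$ in the closure of $\Delta C_c^\infty(K)$ and $h$ harmonic. Taking $w=\nabla\phi$ shows that $\|F_0\|\le\|F\|_*$. Hence $\|h\|_*\le2\|F\|_*$.

Let $1-\rho$ be the gauge of $K$ about $u_0$. Then $\rho$ is concave and $4$-Lipschitz, and vanishes on $\partial K$. Put $\chi=(\rho-\delta)_+$ and $w=-\chi^2\nabla h$, which is admissible by approximation. Caccioppoli's inequality for the harmonic functions $\partial_kh$ gives $\|\chi^2\nabla^2h\|\le16\|\chi\nabla h\|$, so $\|\nabla w\|\le24\|\chi\nabla h\|$. Since $\ip h{\dv w}=\|\chi\nabla h\|^2$, letting $\delta\downarrow0$ yields
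\[
\|\rho\nabla h\|\le24\|h\|_* .
\]

The probability measure proportional to $\rho^2\mu$ is log-concave. In polar coordinates about $u_0$, it is obtained from $\mu$ by a decreasing weight on the gauge, which is independent of the direction. Its second moment matrix about $u_0$ is therefore at most $I$. By Proposition \ref{prop:lit}(iii), there is a constant $b$ such that $\tilde h=h-b$ satisfies $\|\rho\tilde h\|^2\le C\log D\,\|\rho\nabla h\|^2$.

Finally, $\dv(\rho\,(u-u_0))=(D+1)\rho-1$. Integrating against $\tilde h^2$, with the same truncation $\chi$, gives
\begin{align*}
\|\tilde h\|^2&=(D+1)\int\rho\tilde h^2\,\ud\mu+2\int\rho\tilde h\,(u-u_0)\cdot\nabla h\,\ud\mu\\
&\le CD\|\tilde h\|\big(\|\rho\tilde h\|+\|\rho\nabla h\|\big).
\end{align*}
The claim follows from $\var_\mu(F)^{1/2}\le\|F_0\|+\|\tilde h\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ideal}]
Suppose $\mu(t>t_1)\ge1/2$, and let $v$ be uniform on the convex set $K\cap\{t>t_1\}$. By Lemma \ref{lem:position}(iii), $\Sigma=\E[vv^T]$ satisfies $cI\le\Sigma\le2I$. For $w\in C_c^\infty(K;\R^d)$, put
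\[
G_v=\partial_v(\Sigma^{-1}v\cdot w)=v^T\Sigma^{-1}(\nabla w)v .
\]
Then $\E G_v=\dv w$. Proposition \ref{prop:lit}(iii), applied to this quadratic function of $v$, bounds its variance at each point of $K$ by $C\log D\,|\nabla w|^2$. So $\E\|G_v\|^2\le C\log D\,\|\nabla w\|^2$, and \eqref{eq:dual} gives $\|F\|_*^2\le C\log D\;\E\cV_v(F)$. By Lemmas \ref{lem:necas}, \ref{lem:chord}(i) and \ref{lem:compare},
\[
\var_\pi(f)\le\frac{CD^3\log^2D}{t_1}\int\pi(\ud y)\,\cE_y(f).
\]
Lemma \ref{lem:position}(iii) allows $t_1=c/D$, which proves (i).

If $\pi$ is log-concave, then $\int\sqrt{\pi(x)\pi(x_0)}\,\ud x\le\int\pi(\frac{x+x_0}2)\,\ud x=2^d$ for every $x_0$. Jensen's inequality gives $\int\pi\log(\sup\pi/\pi)\le2d\log2$. Thus $\int\log(1/t)\,\ud\mu\le(1+2d\log2)/D\le2$, and we may take $t_1=e^{-4}$. This proves (ii).

For (iii), test with the coordinate functions. By reversibility, moves with $z<1$ and with $z>1$ contribute equally to the Dirichlet form, and the former are accepted with probability $z^{d-1}$. With $X,Y$ independent of law $\pi$, the $d$ Dirichlet forms therefore sum to
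\[
\E|X-Y|^2\int_{1/a}^1(1-z)^2z^{d-1}g(z)\,\ud z\le Cd^{-3}\,\E|X-Y|^2.
\]
The $d$ variances sum to $\E|X-Y|^2/2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first deduce the theorem from three estimates, and then prove them. By Proposition \ref{prop:mono}, we may take $N=d+2=D+1$ throughout.

A lifted ensemble is an $N\times D$ matrix $M$ with rows $M_i\in K$. Put $\Omega=K^N$ and $m=\mu^{\otimes N}$, and let $\sigma(M)$ be the smallest of the $D$ singular values of $M$. A function of $M$ is called homogeneous if it is so in each row. Let $\cD^{(p)}(F)$ be the sum over $i\ne j$ of $\cD^{(p)}_{M_j}$, applied in the variable $M_i$ and integrated over the other rows. Set $\eta=1/(DN)$ and $\kappa=C_1DN$, where $C_1\ge1$ is fixed in Lemma \ref{lem:outlier}. Define
\begin{align*}
\Omega_0&=\{M\in\Omega:\ \max_it(M_i)\le\kappa\min_it(M_i)\},\\
G&=\{M\in\Omega:\ \sigma(M)\ge\eta/8,\ \ \min_it(M_i)\ge\eta\,t(u_0)/2\}.
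\end{align*}
Ensembles in $\Omega_0$ have no outlier but may be arbitrarily flat. Ensembles in $G$ are well spread.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f\in L^2(\Pi)$ have median zero, and let $F\in L^2(m)$ be its lift. Lemmas \ref{lem:outlier}, \ref{lem:good} and \ref{lem:flat} below give, respectively,
\begin{align*}
\int_{\Omega\setminus\Omega_0}F^2\,\ud m&\le\tfrac14\|F\|^2+C\cD^{(2)}(F),\\
\int_GF^2\,\ud m&\le CD^{24}\log D\;\cD^{(2)}(F),\\
\int_{\Omega_0}F^2\,\ud m&\le4\int_GF^2\,\ud m+CD^{21/2}\,\cD^{(1)}(F^2).
\end{align*}
By Lemma \ref{lem:compare}, $\cD^{(1)}(F^2)\le CN\|F\|\,\cD^{(2)}(F)^{1/2}$. The last term above is thus at most $\frac14\|F\|^2+CD^{23}\cD^{(2)}(F)$. Combining these bounds and using Lemma \ref{lem:compare} again,
\[
\var_\Pi(f)\le\|F\|^2\le CD^{24}\log D\sum_{i\ne j}\cE_{ij}(f)\le Cd^{26}\ip f{\cL_Nf}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:outlier}
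If $C_1$ is large enough, depending only on $a$, then every homogeneous $F\in L^2(m)$ satisfies $\int_{\Omega\setminus\Omega_0}F^2\,\ud m\le\frac14\|F\|^2+C\cD^{(2)}(F)$.
\end{lemma}

\begin{proof}
Outside $\Omega_0$, some row $i$ has $t(M_i)<t(v)/\kappa$, where $v$ is the highest of the other rows. Condition on the other rows, apply Lemma \ref{lem:chord}(ii) with $\delta=1/\kappa$, and sum over $i$. The coefficient of $\|F\|^2$ is at most $CDN/\kappa=C/C_1$.
\end{proof}

\begin{lemma}\label{lem:good}
If $F\in L^2(m)$ is homogeneous with median zero, then
\[
\int_GF^2\,\ud m\le CD^{24}\log D\;\cD^{(2)}(F).
\]
\end{lemma}

\begin{proof}
Call $v_1,\dots,v_D\in K$ a \emph{good basis} if all their heights are at least $c_2D^{-3}$, and they have a dual basis with $|v_j^*|\le C_2D^{13/2}$ for all $j$. The absolute constants $c_2$ and $C_2$ are chosen below. We have $\dv w=\sum_j\partial_{v_j}(v_j^*\cdot w)$, and for a good basis each term has norm at most $CD^{15/2}\|\nabla w\|$. By \eqref{eq:dual}, $\|H\|_*^2\le CD^{16}\sum_j\cV_{v_j}(H)$ for $H\in L^2(\mu)$. If $H$ is homogeneous, Lemmas \ref{lem:necas} and \ref{lem:chord}(i) give
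\begin{equation}\label{eq:basis}
\var_\mu(H)\le CD^{22}\log D\sum_j\cD^{(2)}_{v_j}(H).
\end{equation}

Let $M\in G$, and regard its rows as column vectors. The numbers $l_i=M_i^T(M^TM)^{-1}M_i$ sum to $N-1$, and $M_iM_i^T\le l_iM^TM$. So some row $i$ can be deleted to leave a square matrix with smallest singular value at least $\sigma(M)/\sqrt N\ge cD^{-5/2}$. Let $G_i$ be the set of $M\in G$ for which row $i$ has this property. By symmetry, it suffices to bound the integral over $G_1$ by $CD^{23}\log D\;\cD^{(2)}(F)$.

Fix $M\in G_1$ and draw $M'\sim m$. Replace the rows of $M$ by those of $M'$ in the order $1,\dots,N$. At step $k$, the other rows are
\begin{equation}\label{eq:hybrid}
M'_1,\dots,M'_{k-1},M_{k+1},\dots,M_N.
\end{equation}
By Lemma \ref{lem:position}(iii) and a union bound, the following holds with probability at least $3/4$. All new rows have height at least $cD^{-3}$, and in each list \eqref{eq:hybrid} each new row is at distance at least $cN^{-2}$ from the span of the rest of the list.

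On this event, let $\xi$ be a linear combination of one of the lists. The coefficients of the new rows are at most $CD^2|\xi|$ in absolute value. The part of $\xi$ formed from old rows therefore has length at most $CD^4|\xi|$, and its coefficients are at most $CD^{13/2}|\xi|$. Thus, for suitable $c_2$ and $C_2$, the event $\mathcal A$ that all the lists are good bases has probability at least $3/4$.

Since $F$ has median zero, $|F(M)-F(M')|\ge|F(M)|$ with probability at least $1/2$. Writing $\Delta_k$ for the change in $F$ at step $k$, we get
\[
F(M)^2\le4\,\E\big[\one_{\mathcal A}(F(M)-F(M'))^2\big]\le4N\sum_k\E\big[\one\{\text{list $k$ is good}\}\Delta_k^2\big].
\]
Integrate the left side over $G_1$ and the right side over $\Omega$. Given list $k$, the mean of $\Delta_k^2$ is twice the variance of $F$ in row $k$. So \eqref{eq:basis} completes the proof.
\end{proof}

It remains to treat flat ensembles. The next lemma says that one round of small moves forgets any small perturbation measured in the ensemble's own coordinates, however flat the ensemble is.

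\begin{lemma}\label{lem:overlap}
Let $0<\epsilon\le N^{-3}/500$, and let $s$ be uniform on $Q=[0,\epsilon]^{N\times N}$. Let $T(s)$ be the product, in a fixed order, of the $N^2$ matrices $I+s_{ij}e_ie_j^T$.
\begin{enumerate}[(i)]
\item Any product of consecutive factors is entrywise at least $I$, has determinant at least $1$, and has row and column sums at most $1+2N\epsilon$.
\item If $A$ has operator norm at most $r_0=\epsilon/(80N^2)$, then the laws of $T(s)$ and $T(s)(I+A)$ differ by at most $1/2$ on every Borel set.
\end{enumerate}
\end{lemma}

\begin{proof}
As the factors are applied, each row is changed at most $N$ times, by adding at most $\epsilon$ times a row. By induction, all row sums stay at most $1+2N\epsilon\le2$. Columns are treated by transposition, and the rest of (i) is clear.

Let $\bar T=T(\epsilon,\dots,\epsilon)$. The derivative $\partial T_{kl}/\partial s_{ij}$ lies between $\one\{k=i,\,l=j\}$ and $\bar T_{ki}\bar T_{jl}$. Hence $s\mapsto T(s)-s$ is Lipschitz on $Q$ for the maximum norm, with constant at most
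\[
(1+2N\epsilon)^2-1\le1/(100N^2).
\]
So $T$ is injective, with Jacobian in $[0.99,1.02]$.

Let $Q'$ be the set of points of $Q$ at distance at least $\epsilon/(20N^2)$ from its boundary, so that $|Q'|\ge0.9|Q|$. By the contraction principle, $T(Q)$ contains the $2r_0$-neighbourhood of $T(Q')$ in the maximum norm. The entries of $T(s)A$ are at most $2r_0$ in absolute value, so $T(Q')(I+A)\subset T(Q)$. Right multiplication by $I+A$ has Jacobian $\det(I+A)^N\in[0.99,1.01]$. Thus $T(Q')(I+A)$ has volume at least $0.88|Q|$, and both laws have density at least $0.96/|Q|$ on it.
\end{proof}

\begin{lemma}\label{lem:flat}
For every homogeneous Borel function $H\ge0$,
\[
\int_{\Omega_0}H\,\ud m\le4\int_GH\,\ud m+CD^{21/2}\,\cD^{(1)}(H).
\]
\end{lemma}

\begin{proof}
By integration over level sets, we may assume that $H$ takes only the values $0$ and $1$. Put $\theta=1-\eta$, so that $\theta^{DN}\ge1/4$. Take $\epsilon=c_0N^{-3}$, with $c_0\le1/500$ depending only on $a$ and so small that $2\kappa\epsilon\le a-1$. Then $\theta(1+2N\epsilon)\le1$.

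\emph{Step 1: $H$ is locally constant off a small set.} As in conductance proofs for geometric random walks \cite{lovasz-vempala}, define
\[
B=\big\{W\in\Omega_0:\ \P\big(H(T(s)W)\ne H(W)\big)\ge1/4\big\}.
\]
For $W\in\Omega_0$, apply the factors of $T(s)$ one at a time to $\theta W$. By Lemma \ref{lem:overlap}(i) and \eqref{eq:sub}, every intermediate matrix lies in $\Omega$, and its heights are within a factor $2\kappa$ of each other. For fixed $s$, it is a linear function of $W$ with Jacobian at least $1/4$.

The diagonal factors do not change $H$. The factor $(i,j)$ with $i\ne j$ adds $s_{ij}$ times row $j$ to row $i$. It multiplies the height of row $i$ by at most $1+2\kappa\epsilon\le a$, so this move is counted in $\cD^{(1)}$, with weight at least $1/(2\kappa)$. Since $s_{ij}$ has density $1/\epsilon$ and is independent of the earlier factors,
\begin{equation}\label{eq:bad}
m(B)\le4\int_{\Omega_0}\E|H(T(s)W)-H(W)|\,m(\ud W)\le\frac{32\kappa}\epsilon\,\cD^{(1)}(H).
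\end{equation}
Moreover, Lemma \ref{lem:overlap}(ii) shows that
\begin{equation}\label{eq:same}
H(W)=H(W')\quad\text{if }W,W'\in\Omega_0\setminus B,\ \ W'=(I+A)W,\ \ \|A\|\le r_0.
\end{equation}

\emph{Step 2: a path into $G$.} For $Y$ of full rank, let $O(Y)=Y(Y^TY)^{-1/2}$ be its polar factor, and put $\Psi_\tau(Y)=Y+\tau O(Y)/8$. Let $U_0$ be the matrix with all rows equal to $u_0$. For $M\in\Omega_0$ and $0\le\tau\le\eta$, define
\[
Y_\tau=\theta M+\tau U_0,\qquad W_\tau=\Psi_\tau(Y_\tau).
\]
Since $N=D+1$, the matrices of deficient rank have codimension two. So for almost every $M$, all the $Y_\tau$ have full rank and the path is smooth.

The rows of $O(Y)$ have length at most one. Each row of $W_\tau$ is therefore $\theta M_i+\tau b_i$ with $|b_i-u_0|\le1/8$. By \eqref{eq:sub} and Lemma \ref{lem:position}(ii), $W_\tau\in\Omega_0$. Also
\begin{equation}\label{eq:repel}
\sigma(W_\tau)=\sigma(Y_\tau)+\tau/8\ge\tau/8 .
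\end{equation}
In particular $W_\eta\in G$, while $H(W_0)=H(M)$.

The map $O$ is the gradient of the nuclear norm, which is convex. So $\Psi_\tau$ is injective, and its derivative is symmetric with all eigenvalues at least one. The determinant $j_\tau\ge1$ of this derivative at $Y_\tau$ therefore dominates its operator norm. Consequently, in the Frobenius norm,
\begin{equation}\label{eq:speed}
|\dot W_\tau|\le j_\tau|U_0|+\sqrt D/8\le\sqrt N\,j_\tau.
\end{equation}
The map $M\mapsto W_\tau$ is injective, with Jacobian $\theta^{DN}j_\tau$. By \eqref{eq:repel}, every $\phi\ge0$ satisfies
\begin{equation}\label{eq:cov}
\int_{\Omega_0}\phi(W_\tau)\,j_\tau\,m(\ud M)\le4\int\phi\,\one\{\sigma\ge\tau/8\}\,\ud m .
\end{equation}

\emph{Step 3: paths on which $H$ changes must cross $B$.} Measure length along the path by $|\dot W_\tau|\,\ud\tau/\sigma(W_\tau)$. We have $\dot W_\tau=A_\tau W_\tau$, where $A_\tau=\dot W_\tau(W_\tau^TW_\tau)^{-1}W_\tau^T$ has norm at most $|\dot W_\tau|/\sigma(W_\tau)$. Solving this linear equation, two points of the path at distance at most $r_0/2$ differ by a factor $I+A$ with $\|A\|\le e^{r_0/2}-1\le r_0$.

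Suppose that $W_0,W_\eta\notin B$ and $H(W_0)\ne H(W_\eta)$. Consider the supremum of the times at which the path is outside $B$ and $H$ has its initial value. By \eqref{eq:same}, it is followed by an open stretch of length $r_0/2$ lying in $B$. So in all cases, by \eqref{eq:speed},
\[
H(M)\le H(W_\eta)+\one_B(W_0)+\one_B(W_\eta)+\frac{2\sqrt N}{r_0}\int_0^\eta\frac{\one_B(W_\tau)}{\sigma(W_\tau)}\,j_\tau\,\ud\tau .
\]
Integrate over $\Omega_0$ and use \eqref{eq:cov}. The singular factor $1/\sigma$ cancels, because $\int_0^\eta\sigma^{-1}\one\{\tau\le8\sigma\}\,\ud\tau\le8$. We obtain
\[
\int_{\Omega_0}H\,\ud m\le4\int_GH\,\ud m+\Big(8+\frac{64\sqrt N}{r_0}\Big)m(B).
\]
Since $1/r_0\le CD^5$ and $\kappa/\epsilon\le CD^5$, the claim follows from \eqref{eq:bad}.
\end{proof}

\appendix

\section{Results used from the literature}\label{sec:lit}

Part (i) below is due to Kannan, Lov\'asz and Simonovits \cite{kls}. Part (ii) is Lata\l a's small-ball estimate \cite{latala} combined with Borell's comparison of moments \cite{borell}. Part (iii) is due to Klartag \cite{klartag}.

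\begin{proposition}\label{prop:lit}
The following hold with an absolute constant $C$.
\begin{enumerate}[(i)]
\item If the uniform law on a convex body $K\subset\R^D$ has mean $\bar u$ and covariance $\Sigma$, then
$\bar u+\Sigma^{1/2}B(0,1)\subset K\subset\bar u+\Sigma^{1/2}B(0,D+1)$.
\item A real random variable $\xi$ with a log-concave density satisfies $\P\big(|\xi|\le\delta(\E\xi^2)^{1/2}\big)\le C\delta$ for all $\delta>0$.
\item If $\nu$ is a log-concave probability measure on $\R^D$, $D\ge2$, with covariance $\Sigma$, then every locally Lipschitz $h\in L^2(\nu)$ satisfies
\[
\var_\nu(h)\le C\|\Sigma\|_{\mathrm{op}}\log D\int|\nabla h|^2\,\ud\nu .
\]
\end{enumerate}
\end{proposition}

\end{document}
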